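\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\jap}[1]{\langle #1 \rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Resolvent bounds at van Hove thresholds]{Resolvent bounds at van Hove thresholds for Coulomb and other slowly decaying potentials}
\author{Claude}
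\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the limiting absorption principle on the whole band, embedded thresholds included, for discrete Schr\"odinger operators on $\Z^d$ with potentials like $\kappa|x|^{-\mu}$, where $0<\mu<2$ and $\kappa\neq0$ is arbitrary. The band contains at most finitely many eigenvalues. Once these are projected out, the resolvent is uniformly bounded with the weights $\jap{x}^{-s}$, $s>\frac12+\frac{\mu}{4}$, and this exponent is optimal at every embedded threshold. In particular, a Coulomb impurity of any strength removes the logarithmic van Hove singularity from the local density of states of the square lattice.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq1$. This paper is concerned with the operator
\begin{align*}
H=H_0+V(x)\quad\text{on}\quad \ell^2(\Z^d),\qquad H_0u(x)=\sum_{|y-x|=1}(u(x)-u(y)),
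\end{align*}
where $V$ is real and decays more slowly than $|x|^{-2}$. We ask whether the weighted resolvent $\jap{x}^{-s}(H-z)^{-1}\jap{x}^{-s}$, where $\jap{x}=(1+|x|^2)^{1/2}$, remains bounded when $z$ approaches a threshold lying inside the continuous spectrum.

Under the Fourier transform $\hat u(\xi)=(2\pi)^{-d/2}\sum_xe^{-ix\cdot\xi}u(x)$, the operator $H_0$ becomes multiplication by
\begin{align*}
h(\xi)=\sum_{j=1}^d(2-2\cos\xi_j),\qquad \xi\in(\R/2\pi\Z)^d.
\end{align*}
Its spectrum is the band $[0,4d]$. The critical points of $h$ form the set $\Gamma=\{0,\pi\}^d$, and the critical values $0,4,\dots,4d$ are the thresholds. Those in $(0,4d)$ come from saddle points. They are called hyperbolic thresholds, or van Hove energies. The following hypothesis is in force throughout.

\begin{ass}\label{ass}
Let $0<\mu<2$. We have $V=U+V_S$ or $V=-U+V_S$, where $V_S$ is real and $|V_S(x)|\leq C\jap{x}^{-\nu}$ for some $\nu>1+\mu/2$. The function $U\in C^\infty(\R^d;\R)$ satisfies
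\begin{align}\label{U}
|\pa^\alpha U|\leq C_\alpha\jap{x}^{-\mu-|\alpha|},\qquad -x_j\pa_jU\geq c\,x_j^2\jap{x}^{-\mu-2},\qquad -x\cdot\nabla U\leq\mu U
\end{align}
for all $\alpha$ and $j$, with some $c>0$.
\end{ass}

The basic example is $V(x)=\kappa|x|^{-\mu}$ for $x\neq0$, with any $\kappa\in\R\setminus\{0\}$ and any real $V(0)$. The Coulomb potential corresponds to $\mu=1$. We put
\begin{align*}
s_0=\frac12+\frac\mu4<1,\qquad \Sigma_\pm=\{z\in\C\,|\,0\leq\Re z\leq4d,\ \pm\Im z>0\}.
\end{align*}
Let $\Pi$ be the orthogonal projection onto the closed span of the eigenfunctions of $H$ with eigenvalues in $[0,4d]$. We begin with the positive results.

\begin{thm}\label{main}
\begin{itemize}
\item[$(i)$] The projection $\Pi$ has finite rank, and its range consists of rapidly decreasing functions.
\item[$(ii)$] For every $s>s_0$,
\begin{align}\label{LAP}
\sup_{z\in\Sigma_\pm}\left\|\jap{x}^{-s}(H-z)^{-1}(1-\Pi)\jap{x}^{-s}\right\|<\infty.
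\end{align}
\item[$(iii)$] For $s>s_0$, the operator in \eqref{LAP} extends to a norm continuous function on the closure of $\Sigma_\pm$.
\end{itemize}
\end{thm}

\begin{cor}\label{cor}
Let $P_c$ be the projection onto the continuous subspace of $H$. For $s>s_0$,
\begin{align}\label{smooth}
\int_\R\|\jap{x}^{-s}e^{-itH}P_c\psi\|^2dt\leq C\|\psi\|^2,\qquad\psi\in\ell^2(\Z^d).
\end{align}
If $\jap{x}^s\psi\in\ell^2(\Z^d)$, then the spectral measure of $P_c\psi$ has a density which is continuous on $[0,4d]$.
\end{cor}

Since $\sigma_{\mathrm{ess}}(H)=[0,4d]$, the corollary is a consequence of Theorem \ref{main}, the local version of Kato's smoothness criterion \cite[Theorem XIII.30]{RS} and Stone's formula.

\begin{rem}
Away from the thresholds, the limiting absorption principle for long-range potentials is due to Boutet de Monvel and Sahbani \cite{BS}. Long-range scattering theory was developed by Nakamura \cite{N2} and Tadano \cite{T}. These works give no bound at a threshold, and they do not exclude an accumulation of eigenvalues there. At hyperbolic thresholds, the free resolvent was analysed by Ito and Jensen \cite{IJ} and by Tadano and Taira \cite{TT}, and resonant states of faster decaying potentials were studied by Nomura and Taira \cite{NT}. To our knowledge, no resolvent bound at a hyperbolic threshold was known for the Coulomb potential, even at small coupling.
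\end{rem}

\begin{rem}
Theorem \ref{main} is false for $V=0$. If $d\geq3$, the free resolvent is uniformly bounded with the weights $\jap{x}^{-s}$ precisely when $s\geq1$ \cite{TT}. If $d=2$, no weight suffices, because the free density of states has a logarithmic singularity at the energy $4$.
\end{rem}

\begin{rem}
In solid state physics, the effect of the Coulomb attraction at a saddle point of a band is known as the problem of hyperbolic excitons. It has been discussed by approximate methods since the 1960s \cite{DS,VS,K}. For the band $h$, Theorem \ref{main} shows that no infinite series of bound states is attached to a saddle point, and that the spectral density is continuous across it.
\end{rem}

The negative result says that $s_0$ cannot be lowered. We write $E_H$ for the spectral measure of $H$.

\begin{thm}\label{neg}
Let $0\leq s<s_0$, and let $I\subset(0,4d)$ be an open interval containing a hyperbolic threshold. Then \eqref{smooth} fails on the range of $E_H(I)$. Consequently \eqref{LAP} fails, even if $\Re z$ is restricted to $I$.
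\end{thm}

\begin{rem}
We do not treat the endpoint $s=s_0$, and we do not decide whether $\Pi$ can be nonzero.
\end{rem}

For $-\Delta+V$ on $\R^d$, the only threshold is $0$. The resolvent near this point was studied for slowly decaying potentials by Yafaev \cite{Y}, Nakamura \cite{N1}, and Fournais and Skibsted \cite{FS}. The exponent $s_0$ is the one found in \cite{FS}. In the attractive case, the bound there holds for $\Re z\geq0$, where the classical flow has no bounded orbits.

A hyperbolic threshold has to be approached from both sides, and a potential of either sign is attractive in some directions and repulsive in the others. For the Coulomb potential, the subspace of the attractive directions carries bounded orbits whose energies accumulate at the threshold. We therefore use only the repulsive directions. The generator of dilations in these directions has a nonnegative commutator with the Hamiltonian. Its symbol vanishes on the trapped orbits, but the uncertainty principle gives the lower bound $c\jap{x}^{-2s_0}$. Momentum cutoffs cost only $O(\jap{x}^{-1-\mu})$, so each critical point may be given its own conjugate operator. Threshold resonances are then excluded by a Rellich type theorem.

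Section \ref{secmodel} deals with the model operators on $\R^d$, and Section \ref{secrel} with the Rellich type theorem. Theorem \ref{main} is proved in Section \ref{secpos} and Theorem \ref{neg} in Section \ref{secneg}. The known facts about regular energies are recalled in Appendix \ref{app}.

Let us fix some conventions. Conjugation by $(-1)^{x_1+\dots+x_d}$ turns $H_0+V$ into $4d-(H_0-V)$, so we assume from now on that $V=-U+V_S$. By \eqref{U}, $U$ decreases along rays and $U\geq c\jap{x}^{-\mu}$. Decreasing $\nu$, we assume $\nu\leq\min(2,1+\mu)$. It suffices to prove Theorem \ref{main} for $s$ close to $s_0$, and in Sections \ref{secmodel} and \ref{secpos} we take
\begin{align*}
s=s_0+2\gamma,\qquad\gamma>0,\qquad 2s<\nu.
\end{align*}
We write $r=\jap{x}$ and $D=-i\nabla$. The spaces $L^2_t$ and $\ell^2_t$ have the norm $\|u\|_t=\|r^tu\|$, and inner products are antilinear in the first entry. The relation $X\lesssim Y$ means $X\leq CY$.

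\section{Model operators}\label{secmodel}

Fix $\theta_0\in(\mu,2)$. For an even $\chi\in C_c^\infty((-\pi,\pi);[0,1])$, set
\begin{align*}
p_\chi(\eta)=2\int_0^\eta\big(\chi(t)\sin t+(1-\chi(t))t\big)dt.
\end{align*}
Then $p_\chi-\eta^2$ is constant for large $|\eta|$, $\eta p_\chi'\geq c\eta^2$, and $|(\eta\pa_\eta)^kp_\chi|\leq C_k\eta^2$. Choose such a function $\chi_1$ which equals $1$ on an interval $[-\eta_0,\eta_0]$, and put $a(\eta)=2\chi_1(\eta)\sin(\eta/2)$. We take $\supp\chi_1$ so small that
\begin{align*}
\eta p_{\chi_1}'-\theta_0p_{\chi_1}\geq c\eta^2,\qquad a^2\leq1/d.
\end{align*}
Choose also $\chi_2$ equal to $1$ on $[-\pi+\eta_0/2,\pi-\eta_0/2]$. On the respective intervals, $p_{\chi_1}$, $a^2$ and $p_{\chi_2}$ coincide with $2-2\cos\eta$.

\begin{defn}
A model operator is one of the following self-adjoint operators $P$ on $L^2(\R^d)$, together with a set $J\subset\{1,\dots,d\}$ and a number $\theta$:
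\begin{align*}
&\text{(I)}&P&=\sum_{j\in J}p_{\chi_2}(D_j)-\sum_{j\notin J}a(D_j)^2+U,&&J\neq\emptyset,\quad\theta=0;\\
&\text{(II)}&P&=\sum_{j=1}^dp_{\chi_1}(D_j)-U,&&J=\{1,\dots,d\},\quad\theta=\theta_0.
\end{align*}
We call $z\in\C\setminus\R$ allowed if $\theta\Re z\geq0$.
\end{defn}

\subsection{The commutator}

Let $x_J=(x_j)_{j\in J}$ and $D_J=(D_j)_{j\in J}$. Define
\begin{align*}
\rho=r^{s_0},\qquad m=(1+|x_J|^2/\rho^2)^{1/2},\qquad\|u\|_+^2=\|D_Ju\|^2+\|m\rho^{-1}u\|^2.
\end{align*}
Note that $\rho^4=r^{2+\mu}$ and $m\leq r$. Let $\G=\{u\in L^2\,|\,D_Ju\in L^2\}$ be the form domain of $P$. For $f\in\G^*$, let $\|f\|_*$ be the supremum of $|(u,f)|$ over $u\in\G$ with $\|u\|_+\leq1$. We set
\begin{align*}
A=\frac12\sum_{j\in J}(x_jD_j+D_jx_j),\qquad B=i[P,A],\qquad B_1=i[B,A].
\end{align*}
Since $A=\sum_{j\in J}(D_jx_j+i/2)$, we have
\begin{align}\label{dual}
\|f\|_*\leq\|\rho m^{-1}f\|,\qquad\|Af\|_*\lesssim\|x_Jf\|+\|f\|_*.
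\end{align}

\begin{lem}\label{comm}
For $u,v\in\G$ we have $(u,(B-\theta P)u)\geq c\|u\|_+^2$ and $|(v,B_1u)|\lesssim\|v\|_+\|u\|_+$.
\end{lem}

\begin{proof}
The map $i[\,\cdot\,,A]$ acts as $\eta_J\cdot\nabla_\eta$ on Fourier multipliers and as $-x_J\cdot\nabla_x$ on potentials. By \eqref{U}, $\pa_jU$ vanishes on $\{x_j=0\}$. Hence $|(x_J\cdot\nabla)^2U|\lesssim|x_J|^2\rho^{-4}$, and the bound on $B_1$ follows.

In case (II), the potential in $B-\theta P$ is $\theta U+x\cdot\nabla U\geq(\theta-\mu)U\geq cm^2\rho^{-2}$, and the kinetic part is at least $c|D|^2$.

In case (I), $B\geq c(|D_J|^2+|x_J|^2\rho^{-4})$. Take $j\in J$ and $g=x_j\rho^{-2}$. As $\rho\leq r$, we have $\pa_jg\geq\rho^{-2}-2g^2$. Expanding $\|(\pa_j+g)u\|^2\geq0$ gives
\begin{align*}
\|\rho^{-1}u\|^2\leq\|D_ju\|^2+3\|gu\|^2,
\end{align*}
which supplies the remaining part of $\|u\|_+^2$.
\end{proof}

\subsection{Resolvent estimates}

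We use Mourre's differential inequality \cite{M} in its weakly conjugate form \cite{BKM,FS,R}. We keep track of the flux $|\Im z|\|w\|^2$, since its smallness will later improve the decay of $w$.

\begin{prop}\label{key}
Let $z$ be allowed, $g\in L^2_s$ and $w=(P-z)^{-1}g$. For $\f\in L^2_1$ and $0<\e\leq1$,
\begin{align}\label{keyeq}
|(\f,w)|\lesssim\big(\e^{-1/2}\|\f\|_*+\e^{1/2}\|x_J\f\|\big)\big(|\Im z|^{1/2}\|w\|+\e^\gamma\|g\|_s\big).
\end{align}
The constant does not depend on $z$, $\e$, $\f$ or $g$.
\end{prop}

\begin{proof}
The operator $P$ commutes with complex conjugation, so we may assume $\Im z>0$. For $0\leq t\leq1$ let $L_t=P-z-itB:\G\to\G^*$. By Lemma \ref{comm},
\begin{align}\label{quad}
\begin{split}
-\Im\big((1+i\theta t)(u,L_tu)\big)&=(\Im z+\theta t\Re z)\|u\|^2+t(u,(B-\theta P)u)\\
&\geq\Im z\,\|u\|^2+ct\|u\|_+^2.
\end{split}
\end{align}
Also $\Re(u,L_tu)\geq c\|D_Ju\|^2-C_z\|u\|^2$. By the Lax--Milgram theorem, $G_t=L_t^{-1}:\G^*\to\G$ exists. It is smooth in $t$, with $G_t'=iG_tBG_t$.

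The dilations $e^{i\tau A}$ act strongly continuously on $\G$ and $\G^*$, and $e^{-i\tau A}L_te^{i\tau A}$ is norm differentiable at $\tau=0$ with derivative $B-itB_1$. Differentiating its inverse, we find
\begin{align}\label{Gprime}
G_t'=G_tA-AG_t-tG_tB_1G_t
\end{align}
as forms on $\{f\in L^2\,|\,x_Jf\in L^2\}$. For such $f$ we have $Af\in\G^*$.

Let $f_t$ belong to this space and be $C^1$ in $L^2$ for $t\in(0,1]$. Put
\begin{gather*}
F(t)=(f_t,G_tf_t),\qquad y(t)=\Im\big((1-i\theta t)F(t)\big),\\
N(t)=\|f_t'\|_*+\|f_t\|_*+\|x_Jf_t\|.
\end{gather*}
Applying \eqref{quad} to $G_tf_t$ and to $G_t^*f_t$, we get
\begin{align}\label{Gy}
\|G_tf_t\|_++\|G_t^*f_t\|_+\lesssim t^{-1/2}y(t)^{1/2}.
\end{align}
From \eqref{dual}, \eqref{Gprime} and \eqref{Gy} it follows that $|y'|\lesssim|F|+|F'|\lesssim t^{-1/2}Ny^{1/2}+y$. Gronwall's lemma gives
\begin{align}\label{gron}
y(t)^{1/2}\lesssim y(t')^{1/2}+\Big|\int_{t'}^t\tau^{-1/2}N(\tau)d\tau\Big|,\qquad t,t'\in(0,1].
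\end{align}

We use this twice. Denote the two factors on the right of \eqref{keyeq} by $M$ and $Y$. First take $f_t=\f$ and $t'=\e$. By \eqref{Gy}, $y(\e)\lesssim\|\f\|_*\e^{-1/2}y(\e)^{1/2}$. Therefore
\begin{align}\label{back}
\|G_t\f\|_++\|G_t^*\f\|_+\lesssim t^{-1/2}M,\qquad0<t\leq\e.
\end{align}
Next take $f_t=g_t:=\chi(t^{1/2}m)g$, where $\chi\in C_c^\infty(\R)$ equals $1$ near $0$. By \eqref{dual} and $|x_J|\leq\rho m$,
\begin{align*}
N(t)\lesssim t^{\gamma-1/2}\|\rho m^{2\gamma}g\|\leq t^{\gamma-1/2}\|g\|_s.
\end{align*}
As $t'\to0$ we have $y(t')\to\Im(g,w)=\Im z\,\|w\|^2$. So $w_t=G_tg_t$ satisfies $\|w_t\|_+\lesssim t^{-1/2}Y$ for $0<t\leq\e$. In particular $|(\f,w_\e)|\lesssim MY$. Finally, \eqref{Gprime} gives
\begin{align}\label{der}
\frac{d}{dt}(\f,w_t)=(G_t^*\f,\,g_t'+Ag_t-tB_1w_t)-(A\f,w_t).
\end{align}
The modulus of this expression is at most $CM(t^{\gamma-1}\|g\|_s+Y+(\e t)^{-1/2}Y)$. Integration over $(0,\e)$ proves \eqref{keyeq}.
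\end{proof}

Let $\Omega_k=\{2^k\leq m<2^{k+1}\}$, $k\geq0$. Taking $\f$ supported in $\Omega_k$ and $\e=4^{-k}$ in \eqref{keyeq}, we obtain
\begin{align}\label{shell}
\|\rho^{-1}w\|_{L^2(\Omega_k)}\lesssim|\Im z|^{1/2}\|w\|+4^{-\gamma k}\|g\|_s.
\end{align}
On $\Omega_k$ we have $r^{-s}\leq4^{-\gamma k}\rho^{-1}$. Summing over $k$ and using $|\Im z|\|w\|^2\leq\|w\|_{-s}\|g\|_s$, we arrive at
\begin{align}\label{modelLAP}
\|(P-z)^{-1}g\|_{-s}\lesssim\|g\|_s\qquad\text{for all allowed }z.
\end{align}

\subsection{Threshold energies}

In this subsection $\zeta\in4\Z$ and $\theta\zeta\geq0$. We write $a(D)=(a(D_j))_{j\notin J}$, with the convention $a(D)=0$ if $J=\{1,\dots,d\}$. At these energies the equation controls the directions outside $J$.

\begin{lem}\label{weight}
Let $R_0\geq1$ and $\sigma=(R_0+|x|)^{-1}$. Let $\omega>0$ be smooth, with $|\pa^\alpha\log\omega|\leq C_0\sigma^{|\alpha|}$ for $|\alpha|=1,2$. Suppose that $0\leq t\leq1$, $w\in L^2_{-1}$ and $(P-\zeta-itB)w=g$, and that $v=\omega w\in\G$ and $\omega g\in L^2$. Put
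\begin{align*}
K=\|D_Jv\|+\|r^{-\mu/2}v\|+|(v,\omega g)|^{1/2}.
\end{align*}
Then $\|a(D)v\|\lesssim K$ and $t\|v\|_+^2\lesssim\|\sigma v\|K+|(v,\omega g)|$. The constants depend on $\omega$ only through $C_0$, and not on $R_0$.
\end{lem}

\begin{proof}
Let $k(D)$ be the kinetic part of $P$ or of $B$. It is a quadratic polynomial in $D_J$ plus a sum of one-dimensional convolutions with Schwartz kernels. Taylor's formula for $\omega(x)/\omega(y)$ gives
\begin{align*}
\omega k(D)\omega^{-1}=k(D)+i\nabla\log\omega\cdot(\nabla k)(D)+\sigma Z\sigma,
\end{align*}
with $Z$ bounded uniformly in $R_0$. Since $|\nabla k(\eta)|\lesssim|\eta_J|+|a(\eta)|$, the number $X=(v,(P-\zeta-itB)v)$ satisfies
\begin{align}\label{X}
|X|\lesssim|(v,\omega g)|+\|\sigma v\|\big(\|D_Jv\|+\|a(D)v\|+\|\sigma v\|\big).
\end{align}
Let $p$ be the symbol of the kinetic part of $P$ in case (I). If $\zeta\geq0$, then $|a|^2\leq C|\eta_J|^2-(p-\zeta)$. If $\zeta\leq-4$, then $|a|^2\leq1\leq p-\zeta$. Hence
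\begin{align*}
\|a(D)v\|^2\lesssim\|D_Jv\|^2+\|r^{-\mu/2}v\|^2+|\Re X|.
\end{align*}
This and \eqref{X} prove the first bound, because $\sigma\lesssim r^{-\mu/2}$. The computation \eqref{quad} is valid for $z=\zeta$ and gives $t\|v\|_+^2\lesssim|X|$. The second bound follows.
\end{proof}

\begin{prop}\label{noflux}
Let $z_n\to\zeta$ be allowed, let $g_n\to g$ in $L^2_s$, and put $w_n=(P-z_n)^{-1}g_n$. Suppose that the Fourier transforms of the $w_n$ are supported in a fixed compact set, that $w_n\to w$ weakly in $L^2_{-s}$, and that $|\Im z_n|\|w_n\|^2\to0$. Then
\begin{align*}
w\in L^2_{-s_0},\qquad D_Jw\in L^2_{-1/2},\qquad a(D)w\in L^2_{-1/2}.
\end{align*}
\end{prop}

\begin{proof}
In the limit, \eqref{shell} becomes $\|\rho^{-1}w\|_{L^2(\Omega_k)}\lesssim4^{-\gamma k}$. This gives the first claim.

Choose a real $\chi\in C_c^\infty(\R^d)$ with $\chi(D)w_n=w_n$ for all $n$. Let $j\in J$, $R\geq1$, and let $\psi\in L^2$ be supported in $\{|x|\leq R\}$. Then $\f=D_j\chi(D)\psi$ satisfies $\|\f\|_*\lesssim\|\psi\|$ and $\|x\f\|\lesssim R\|\psi\|$. From \eqref{keyeq} with $\e=1/R$ we get, in the limit, $\|D_jw\|_{L^2(|x|\leq R)}\lesssim R^{1/2-\gamma}$. A dyadic summation gives the second claim.

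Since $(P-\zeta)w=g$, Lemma \ref{weight} applies with $t=0$, $R_0=1$ and $\omega=r^{-1/2}\jap{x/R}^{-1}$. By the first two claims, $K$ is bounded as $R\to\infty$. Thus $a(D)(r^{-1/2}w)\in L^2$. The commutator of $a(D)$ with $r^{-1/2}$ maps $L^2_{-1}$ into $L^2$, and the third claim follows.
\end{proof}

\begin{prop}\label{modellimit}
If $z\to\zeta$ through allowed points of one half-plane, then $(P-z)^{-1}$ converges in the weak operator topology of $B(L^2_s,L^2_{-s})$.
\end{prop}

\begin{proof}
We may assume $\Im z>0$. By \eqref{modelLAP}, it is enough to treat $(\f,(P-z)^{-1}g)$ with $\f,g\in C_c^\infty$. Use \eqref{der} with $g_t=g$, and \eqref{back} with $\e=1$ for both $\f$ and $g$. This gives $|(\f,(G_t-G_0)g)|\leq Ct^{1/2}$ uniformly in $z$. So it suffices to prove that $(\f,G_tg)$ converges for each fixed $t>0$.

By \eqref{back}, $\|G_tg\|_+$ stays bounded as $z\to\zeta$. The difference $w$ of two weak limit points satisfies $(P-\zeta-itB)w=0$ and $\|w\|_+<\infty$. In particular $w\in L^2_{-s_0}$. Apply Lemma \ref{weight} with $\omega=\jap{x/R_0}^{-1}$, and let $R_0\to\infty$. By dominated convergence, $\|\sigma v\|=o(R_0^{s_0-1})$. Since $s_0-\mu/2=1-s_0$, we have $K=O(R_0^{1-s_0})$. Hence $\|v\|_+\to0$, and $w=0$.
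\end{proof}

\section{A Rellich type theorem}\label{secrel}

Let $S_j$ be the shift $S_ju(x)=u(x+e_j)$, and put
\begin{align*}
Q_j=i[H_0,x_j]=-i(S_j-S_j^*),\qquad A_0=\frac12\sum_{j=1}^d(x_jQ_j+Q_jx_j).
\end{align*}
The symbol of $Q_j$ is $2\sin\xi_j$. We write $Q=(Q_1,\dots,Q_d)$. The exact constant in the next inequality is needed below.

\begin{lem}\label{vel}
For every $k\in\Z$ we have $\sum_jQ_j^2\geq(H_0-4k)(4k+4-H_0)$.
\end{lem}

\begin{proof}
Put $t_j=2-2\cos\xi_j\in[0,4]$, so that $h=\sum_jt_j$. The difference of the two symbols is $\sum_jt_j(4-t_j)+(h-4k)(h-4k-4)$. It is affine in each $t_j$ separately, so its minimum over $[0,4]^d$ is attained at a vertex. There the sum vanishes and $h\in4\Z$, so the value is nonnegative.
\end{proof}

\begin{prop}\label{rellich}
Let $\lambda\in[0,4d]$ and $(H-\lambda)u=0$. If $u\in\ell^2_{-s_0}$ and $Qu\in\ell^2_{-1/2}$, then $u$ is rapidly decreasing.
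\end{prop}

\begin{proof}
We use the weighted virial argument of Froese and Herbst \cite{FH}, with regularized weights as in Ito and Skibsted \cite{IS}. Here $O(r^{-k})$ denotes a finite sum of shifts with coefficients bounded by $Cr^{-k}$. Put $L=H_0-U-\lambda$, $\beta=1-\mu/2$ and $\tau=\nu-1-\mu/2$. Then $0<\tau\leq\min(\beta,\mu/2)$. Errors will be measured by
\begin{align*}
\E(v)=\sum_xr^{-\tau}\big(|Qv|^2+r^{-\mu}|v|^2\big).
\end{align*}

\emph{Step 1. Two inequalities.} We have $A_0=x\cdot Q+O(1)$ and
\begin{align*}
i[L,A_0]=\sum_jQ_j^2+\sum_jx_j(\pa_jU)(S_j+S_j^*)+O(r^{-1-\mu}).
\end{align*}
By \eqref{U}, $\sum_j|x_j\pa_jU|\leq\mu U$. So for finitely supported $v$,
\begin{align}\label{vir}
\|Qv\|^2\leq2\mu(v,Uv)+2\Re\big(i(Lv,A_0v)\big)+C\E(v).
\end{align}
Write $\lambda=4k+\lambda'$ with $0\leq\lambda'<4$. Lemma \ref{vel} says that
\begin{align*}
\sum_jQ_j^2\geq\lambda'(4-\lambda')+(4-2\lambda')(U+L)-(U+L)^2.
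\end{align*}
Since $2\lambda'U\leq\lambda'(4-\lambda')+CU^2$ and $U^2\lesssim r^{-\mu-\tau}$, it follows that
\begin{align}\label{low}
\|Qv\|^2\geq4(v,Uv)-C\big(|(v,Lv)|+\|Lv\|^2+\E(v)\big).
\end{align}
Both inequalities extend to the space $\mathcal D$ defined by the norm $\|Qv\|+\|r^{-\mu/2}v\|+\|rLv\|$. Indeed, all terms are continuous in this norm. Moreover, if $\chi\in C_c^\infty(\R^d)$ equals $1$ near $0$ and $\chi_R=\chi(x/R)$, then $\chi_Rv\to v$ in $\mathcal D$. This is because $[Q,\chi_R]=O(r^{-1})$ and $r[L,\chi_R]=O(1)\cdot Q+O(r^{-1})$ uniformly in $R$, with coefficients supported in $\{|x|\geq cR\}$.

Now let $\omega=\omega(r)>0$ be a weight for which $b=r\omega'/\omega$ satisfies $|b|+|rb'|\leq C$, and put $v=\omega u$. We have $\omega H_0\omega^{-1}=H_0+ibr^{-2}x\cdot Q+O(r^{-2})$ and $Lu=-V_Su$. Hence
\begin{align}\label{Lv}
Lv=-ibr^{-2}x\cdot Qv+O(r^{-\nu})v.
\end{align}
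Assume that $Qv$ and $r^{-\mu/2}v$ lie in $\ell^2$. Then $v\in\mathcal D$ by \eqref{Lv}. Since $r^{-1}\leq r^{1-\nu}=r^{-\mu/2-\tau}$,
\begin{align*}
2\Re\big(i(Lv,A_0v)\big)\leq-2\sum_xbr^{-2}|x\cdot Qv|^2+C\E(v).
\end{align*}
With $b_-=\max(-b,0)$, the inequalities \eqref{vir} and \eqref{low} become
\begin{align}
\sum_x(1-2b_-)|Qv|^2&\leq2\mu(v,Uv)+C\E(v),\label{vir2}\\
\|Qv\|^2&\geq4(v,Uv)-C\E(v).\label{low2}
\end{align}
The constants depend on $\omega$ only through the bound on $|b|+|rb'|$.

We shall use the function $\vartheta=(1+(r/R)^\tau)^{-1}$, $R\geq1$. It satisfies $r\vartheta'=-\tau\vartheta(1-\vartheta)$ and
\begin{align}\label{absorb}
r^{-\tau}=(r^{-\tau}+R^{-\tau})\vartheta.
\end{align}

\emph{Step 2. We show that $Qu\in\ell^2_{-\beta/2}$.} Take $\omega=r^{-\beta/2}\vartheta^{\mu/(4\tau)}$. For fixed $R$ we have $\omega\lesssim r^{-1/2}$, so Step 1 applies. Here $1-2b_-=\mu\vartheta/2$. Since $\beta+\mu=2s_0$, the norm $\|r^{-\mu/2}v\|$ is bounded uniformly in $R$. Thus \eqref{vir2} gives
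\begin{align*}
\sum_x\vartheta|Qv|^2\leq C+C\sum_xr^{-\tau}|Qv|^2.
\end{align*}
By \eqref{absorb}, for large $R$ the last sum is absorbed by the left side, except on a finite set independent of $R$. Letting $R\to\infty$, we get $Q(r^{-\beta/2}u)\in\ell^2$, which proves the claim.

\emph{Step 3. Rapid decay.} Let $N>0$ and $\omega=r^N\vartheta^{(N+\beta/2)/\tau}$. For fixed $R$ we have $\omega\lesssim r^{-\beta/2}$, so Step 1 applies by Step 2. Now $b=N\vartheta-\beta(1-\vartheta)/2$, and therefore
\begin{align*}
1-2b_-\geq g+\beta\vartheta/2,\qquad g:=(\mu+\beta\vartheta)/2.
\end{align*}
Apply \eqref{low2} with the weight $g^{1/2}\omega$. Since $[Q,g^{1/2}]=O(r^{-1})$, we obtain
\begin{align*}
\sum_xg|Qv|^2\geq\sum_x(2\mu+2\beta\vartheta)U|v|^2-C\E(v).
\end{align*}
When this is inserted into \eqref{vir2}, the terms $2\mu(v,Uv)$ cancel, and
\begin{align*}
\sum_x\vartheta\big(|Qv|^2+r^{-\mu}|v|^2\big)\leq C_N\E(v).
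\end{align*}
We absorb the right side outside a finite set as before and let $R\to\infty$. This gives $r^{N-\mu/2}u\in\ell^2$, and $N$ is arbitrary.
\end{proof}

\section{Proofs of the positive results}\label{secpos}

\subsection{Localization in momentum}

As in the free case \cite{TT}, we compare $H$ near each critical point with an operator on $\R^d$. Choose real functions $\phi_0\in C_c^\infty((-\eta_0,\eta_0))$ and $\phi_\pi\in C_c^\infty((-\pi+\eta_0/2,\pi-\eta_0/2))$ such that the $2\pi$-periodization of $\phi_0(\eta)^2+\phi_\pi(\eta-\pi)^2$ equals $1$. For $q\in\Gamma$, define $\Lambda_q:\ell^2(\Z^d)\to L^2(\R^d)$ by
\begin{align*}
\Lambda_qu(x)=(2\pi)^{-d/2}\int_{\R^d}e^{ix\cdot\eta}\prod_{j=1}^d\phi_{q_j}(\eta_j)\,\hat u(q+\eta)\,d\eta.
\end{align*}
Then $\sum_q\Lambda_q^*\Lambda_q=1$. The kernel of $\Lambda_q$ is $k_q(x-y)e^{-iq\cdot y}$ with a Schwartz function $k_q$. Hence $\Lambda_q$ and $\Lambda_q^*$ are bounded between $\ell^2_t$ and $L^2_t$ for every $t$.

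For $q=0$, let $P_q$ be the model operator (II). For $q\neq0$, let $P_q=h(q)-P$, where $P$ is the model operator (I) with $J=\{j\,|\,q_j=\pi\}$. In both cases the potential in $P_q$ is $-U$, and the kinetic symbol equals $h(q+\eta)$ on the support of the cutoff. Thus
\begin{align*}
K_q:=P_q\Lambda_q-\Lambda_qH=\Lambda_qU-U\Lambda_q-\Lambda_qV_S.
\end{align*}
By \eqref{U} and Schur's test, $K_q$ is bounded from $\ell^2_{s-\nu}$ to $L^2_s$. Since $2s<\nu$, the operator $K_q:\ell^2_{-s}\to L^2_s$ is compact. Put $R_q(z)=(P_q-z)^{-1}$. For $z\in\Sigma_\pm$ and $u\in\ell^2$,
\begin{align}\label{para}
\Lambda_qu=R_q(z)\big(\Lambda_q(H-z)u+K_qu\big).
\end{align}
The results of Section \ref{secmodel} apply to $R_q(z)$ for all $z\in\Sigma_\pm$. A threshold $\lambda$ corresponds to $\zeta=\lambda$ if $q=0$, and to $\zeta=h(q)-\lambda$ otherwise. By complex conjugation, we only need to consider $\Sigma_+$.

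\begin{prop}\label{compact}
Let $\lambda$ be a threshold, and let $z_n\in\Sigma_+$ tend to $\lambda$. Suppose that $u_n\in\ell^2$, $\|u_n\|_{-s}=1$ and $\|(H-z_n)u_n\|_s\to0$. Then a subsequence of $u_n$ converges weakly in $\ell^2_{-s}$ to a nonzero rapidly decreasing solution of $(H-\lambda)u=0$.
\end{prop}

\begin{proof}
Pass to a subsequence with a weak limit $u$. Clearly $(H-\lambda)u=0$. Put $f_n=(H-z_n)u_n$. By compactness, $\Lambda_qf_n+K_qu_n\to K_qu$ in $L^2_s$. From \eqref{para} and \eqref{modelLAP} we get $1\lesssim\sum_q\|K_qu\|_s$, so $u\neq0$. Moreover,
\begin{align*}
\Im z_n\,\|\Lambda_qu_n\|^2\leq\Im z_n\,\|u_n\|^2=|\Im(u_n,f_n)|\to0.
\end{align*}
Hence Proposition \ref{noflux} applies to $\Lambda_qu$ for each $q$. In particular $u=\sum_q\Lambda_q^*\Lambda_qu\in\ell^2_{-s_0}$.

Next, $\Lambda_qQ_ju=\pm2\sin(D_j)\Lambda_qu$. Near the support of the cutoff, $\sin\eta_j$ is the product of a $C_c^\infty$ function with $\eta_j$ if $j\in J$, and with $a(\eta_j)$ if $j\notin J$. So $\Lambda_qQ_ju\in L^2_{-1/2}$ for all $q$ and $j$, and $Qu\in\ell^2_{-1/2}$. Proposition \ref{rellich} finishes the proof.
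\end{proof}

\subsection{Proof of Theorem \ref{main} $(i)$}

By Proposition \ref{rellich}, every eigenfunction with eigenvalue in $[0,4d]$ is rapidly decreasing. Suppose that there are infinitely many mutually orthogonal ones, $u_n$, with eigenvalues $\lambda_n\to\lambda$. By Proposition \ref{regular}, $\lambda$ is a threshold. Normalize $\|u_n\|_{-s}=1$. Put $z_n=\lambda_n+i\delta_n$, with $\delta_n>0$ so small that $\delta_n\|u_n\|_s\to0$.

Proposition \ref{compact} yields a subsequence with a rapidly decreasing weak limit $u\neq0$. In the relation $(u_k,u_n)=0$, let first $n\to\infty$ and then $k\to\infty$ along this subsequence. We obtain $(u,u)=0$, a contradiction. \qed

\subsection{Proof of Theorem \ref{main} $(ii)$}

By $(i)$, $\Pi$ is bounded on every $\ell^2_t$. The operator $H'=H+(4d+1)\Pi$ has no eigenvalue in $[0,4d]$, and
\begin{align*}
(H-z)^{-1}(1-\Pi)=(H'-z)^{-1}(1-\Pi).
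\end{align*}
So Proposition \ref{regular} gives both $(ii)$ and $(iii)$ near each point of $[0,4d]$ which is not a threshold.

If \eqref{LAP} were false, there would therefore be a threshold $\lambda$, points $z_n\to\lambda$ in $\Sigma_+$, and $f_n\to0$ in $\ell^2_s$, such that $u_n=(H-z_n)^{-1}(1-\Pi)f_n$ satisfies $\|u_n\|_{-s}=1$. The limit $u\neq0$ given by Proposition \ref{compact} is an eigenfunction, so $\Pi u=u$. But $\Pi u_n=0$ implies $\Pi u=0$. \qed

\subsection{Proof of Theorem \ref{main} $(iii)$}

It remains to show that the limit exists as $z\in\Sigma_+$ tends to a threshold $\lambda$. Negative powers of $r$ are compact on $\ell^2$, and $s>s_0$ is arbitrary. So it suffices to prove that $(H-z)^{-1}f$ converges weakly in $\ell^2_{-s}$ whenever $f\in\ell^2_s$ and $\Pi f=0$. This family is bounded by $(ii)$. Let $v$ be the difference of two of its weak limit points. We must show that $v=0$.

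Let $R_q^+$ be the limit of $R_q(z)$ given by Proposition \ref{modellimit}. From \eqref{para} and the compactness of $K_q$ we get
\begin{align*}
(H-\lambda)v=0,\qquad\Pi v=0,\qquad\Lambda_qv=R_q^+K_qv.
\end{align*}
Define $v_z=\sum_q\Lambda_q^*R_q(z)K_qv\in\ell^2$. Then $v_z\to v$ weakly in $\ell^2_{-s}$. Since $H\Lambda_q^*=\Lambda_q^*P_q-K_q^*$,
\begin{align*}
(H-z)v_z=\sum_q\big(\Lambda_q^*K_qv-K_q^*R_q(z)K_qv\big).
\end{align*}
The operators $K_q^*:L^2_{-s}\to\ell^2_s$ are compact, so the right side converges in the norm of $\ell^2_s$. Its limit must be $(H-\lambda)v=0$. By $(ii)$, $(1-\Pi)v_z\to0$ in $\ell^2_{-s}$. Hence $v=(1-\Pi)v=0$. \qed

\section{Proof of the negative result}\label{secneg}

We prove Theorem \ref{neg} by constructing a state which stays at distance about $R$ from the origin for a time almost $R^{2s_0}$. Let $q\in\Gamma$ with $\lambda=h(q)\in I$. Fix $0<\e<\min(2s_0-2s,\,2-2s_0)$. For a large integer $R$, put
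\begin{align*}
T=R^{2s_0-\e},\qquad l=R^{1-\e},\qquad X=(x-Re_1)/l,\qquad Y=TQ/l.
\end{align*}
Note that $T\leq l^2$. Let $\psi_R$ be the $\ell^2$-normalization of $e^{iq\cdot x}\chi(X)$, where $0\neq\chi\in C_c^\infty(\R^d)$. As $R\to\infty$, we have $\psi_R\to0$ weakly and $\|(H-\lambda)\psi_R\|\to0$. By Theorem \ref{main} $(i)$,
\begin{align}\label{proj}
\|\psi_R-E_H(I)P_c\psi_R\|\to0.
\end{align}

Let $U_R=\tilde\chi(x/R)U$, where the smooth real function $\tilde\chi$ vanishes near $0$ and equals $1$ for $|x|\geq1/2$. Put $H_R=H_0-U_R$ and $\psi(t)=e^{-itH_R}\psi_R$. Then
\begin{align*}
i[H_R,X_j]=Y_j/T,\qquad i[H_R,Y_j]=Z_j/T,\qquad Z_j=-iT^2l^{-1}[U_R,Q_j].
\end{align*}
Since $T^2l^{-1}R^{-1-\mu}=R^{-\e}$, the operator $Z_j$ is a finite sum of shifts whose coefficients $c$ satisfy $|\pa^\alpha c|\leq C_\alpha R^{-|\alpha|}$. This class of operators is stable under commutation with $X_k$ and $Y_k$, because $l\geq1$ and $T\leq lR$.

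Let $M_n(t)$ be the maximum of $\|W\psi(t)\|$ over all products $W$ of at most $n$ factors $X_k$, $Y_k$. Moving $Z_j$ to the left in $[H_R,W]$, we see that $\|[H_R,W]\psi(t)\|\leq C_nT^{-1}M_n(t)$. Also $M_n(0)\leq C_n$, since $\sin q_j=0$ and $T\leq l^2$. By Gronwall's lemma, $M_n(t)\leq C_n$ for $0\leq t\leq T$. Consequently, for these $t$,
\begin{align*}
\|\psi(t)\|_{\ell^2(|x-Re_1|\geq R/2)}\leq C_nR^{-n\e}\qquad\text{for all }n.
\end{align*}
It follows that $\|(H-H_R)\psi(t)\|\lesssim R^{-\nu}$. As $TR^{-\nu}\to0$, Duhamel's formula and \eqref{proj} give
\begin{align*}
\sup_{0\leq t\leq T}\|e^{-itH}E_H(I)P_c\psi_R-\psi(t)\|\to0.
\end{align*}
So for large $R$ and $0\leq t\leq T$, the state $e^{-itH}E_H(I)P_c\psi_R$ has norm at least $1/2$ on $\{|x|\leq2R\}$. Therefore
\begin{align*}
\int_0^T\|r^{-s}e^{-itH}E_H(I)P_c\psi_R\|^2dt\geq cR^{2s_0-\e-2s}\to\infty.
\end{align*}
This proves the first assertion. The second follows by applying the first one and \cite[Theorem XIII.30]{RS} on a smaller interval around $\lambda$. \qed

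\appendix

\section{Regular energies}\label{app}

The following statement is the standard Mourre theory of the discrete Laplacian.

\begin{prop}[\cite{BS}, {\cite[Chapter 7]{ABG}}]\label{regular}
Let $H'=H+F$, where $F$ is self-adjoint, has finite rank, and its range consists of rapidly decreasing functions. Let $I\subset(0,4d)$ be a compact interval containing no threshold. Then $H'$ has finitely many eigenvalues in $I$, counted with multiplicity. If it has none and $s>1/2$, then $r^{-s}(H'-z)^{-1}r^{-s}$ extends norm continuously from $\{\Re z\in I,\ \pm\Im z>0\}$ to the closure of this set.
\end{prop}

We indicate why the hypotheses of that theory hold. The operators $H_0$, $U$ and $F$ are of class $C^2(A_0)$, and the short-range potential $V_S$ is of class $C^{1,1}(A_0)$. The difference $H'-H_0$ is compact. Finally, the symbol $4\sum_j\sin^2\xi_j$ of $i[H_0,A_0]$ is strictly positive on $h^{-1}(I)$, which gives the Mourre estimate.

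\end{document}
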